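\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ft}[1]{\widehat{\one}_{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The Periods of Translational Tilings in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a tile of $\Z^2$ with $n$ points and diameter $D$ admits a tiling of period at most $4n^2(2D^2)^{\omega(n)}$, where $\omega(n)$ is the number of primes dividing $n$. This improves the bound $O_n(D^{O(n^4)})$ of Greenfeld and Tao. We also construct tiles showing that the exponent $2\omega(n)$ is optimal for infinitely many $n$ with any given value of $\omega(n)$, and is within $2$ of optimal for every $n$. As a consequence, the longest period that a planar tile of diameter $D$ can require is $\exp(\Theta(\log^2 D/\log\log D))$; in particular, no bound polynomial in $D$ alone is possible. Finally, we show that weak periodicity, which holds for planar tilings of level one, fails at every higher level.
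\end{abstract}

\maketitle

\section{Introduction}

\subsection{Translational tiling}
Let $F\subset\Z^2$ be finite and non-empty, let $E\subset\Z^2$, and let $k\geq1$ be an integer. A set $A\subset\Z^2$ is a \emph{level $k$ tiling of $E$ by $F$} if
$$\one_F*\one_A=k\one_E,$$
that is, if the translates $F+a$, $a\in A$, cover each point of $E$ exactly $k$ times and cover nothing else. Unless we say otherwise, $k=1$ and $E=\Z^2$. A set $F$ that admits a tiling is called a \emph{tile}.

\subsection{Periodicity}
For a subgroup $\Lambda$ of $\Z^2$, a set or function is \emph{$\Lambda$-periodic} if it is invariant under translation by $\Lambda$. It is \emph{periodic} if it is $M\Z^2$-periodic for some $M\geq1$. A set is \emph{weakly periodic} if it is a finite disjoint union of sets, each invariant under some non-zero translation.

Bhattacharya \cite{BH} proved that every tile $F$ of $\Z^2$ has a periodic tiling. We may therefore define $P(F)$ to be the least $M$ for which $F$ has an $M\Z^2$-periodic tiling. Greenfeld and Tao gave a quantitative form of this result, together with a description of all tilings.

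\begin{thm}[{\cite[Theorems 1.3 and 1.5]{GT}}]\label{gt}
Let $F\subset\Z^2$ be finite, and let $E\subset\Z^2$ be $\ell\Z^2$-periodic.
\begin{enumerate}
\item[(i)] Every level one tiling of $E$ by $F$ is weakly periodic. On the other hand, some finite set has a level four tiling of $\Z^2$ that is not weakly periodic.
\item[(ii)] If $F$ has a tiling of $E$, then it has an $\ell M\Z^2$-periodic one with $M\ll_{|F|}\diam(F)^{O(|F|^4)}$.
\end{enumerate}
\end{thm}

The same authors later proved the existence of periodic tilings at every level, without a bound on the period \cite{GTvar}. To our knowledge the bound in (ii) has not been improved. In high dimensions a tile need not have any periodic tiling \cite{GTcounter}, and a recent preprint \cite{OAI} gives such a tile in $\Z^3$.

Much more is known in one dimension. Steinberger \cite{St} found tilings of $\Z$ whose period is superpolynomial in the diameter $D$ of the tile, but his tiles also have tilings of short period. {\L}aba and Zakharov \cite{LZ} showed that every tile of $\Z$ has a tiling of period at most $\exp(O(\log^2D/\log\log D))$, and noted that the Coven--Meyerowitz conditions \cite{CM} would give period at most $2D$. A proof that every tile of $\Z$ obeys those conditions appears in the preprint \cite{Pr}. One might thus expect $P(F)$ to be polynomial in $\diam(F)$, uniformly in $|F|$. We will see that this is false.

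\subsection{Results}
Write $\omega(n)$ for the number of distinct primes dividing $n$, and $\rad(n)$ for their product. Our main theorem is the following.

\begin{thm}[Upper bound for the period]\label{upper}
Let $F\subset\Z^2$ be a tile of cardinality $n\geq2$ and Euclidean diameter $D$. Then $F$ has an $M\Z^2$-periodic tiling, where every prime factor of $M$ divides $n$ and
$$M\leq 4n^2(2D^2)^{\omega(n)}.$$
\end{thm}

For instance, the period is $O_n(D^2)$ whenever $n$ is a prime power. The next result shows that each further prime can really cost a further factor of $D^2$.

\begin{thm}[Tiles that force long periods]\label{lower}
Let $s\geq1$, let $p_1,\dots,p_s$ be distinct primes, let $q\geq2s+1$ be an integer, and put $n=qp_1\cdots p_s$. For every $D\geq4n$ there is a tile $F\subset\Z^2$ with $|F|=n$, $\diam(F)\leq D$ and
$$P(F)>\left(\frac{D^2}{64n}\right)^{s}.$$
\end{thm}

Let $P(D)$ be the maximum of $P(F)$ over all tiles of diameter at most $D$, and let $P(n,D)$ be the maximum over those of cardinality $n$.

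\begin{corollary}[Growth of the period]\label{growth}\
\begin{enumerate}
\item[(i)] As $D\to\infty$,
$$(1+o(1))\frac{\log^2D}{\log\log D}\leq\log P(D)\leq(4+o(1))\frac{\log^2D}{\log\log D}.$$
\item[(ii)] For all $n\geq2$ and $D\geq4n$ one has $D^{2\omega(n)-2}\ll_nP(n,D)\ll_nD^{2\omega(n)}$. If $n>2\omega(n)\rad(n)$, then $P(n,D)\asymp_nD^{2\omega(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A set of diameter at most $D$ has $n\leq(D+1)^2$ points, so $\omega(n)\leq(2+o(1))\log D/\log\log D$ by the prime number theorem. Both upper bounds now follow from Theorem \ref{upper}.

For the lower bound in (i), apply Theorem \ref{lower} to the first $s$ primes with $q=2s+1$, taking $s$ as large as the condition $4n\leq D$ allows. Then $s=(1+o(1))\log D/\log\log D$ and $D^2/64n\geq D/16$.

In (ii), the first lower bound is trivial if $\omega(n)=1$. Otherwise let $p_1,\dots,p_s$ be all the primes dividing $n$ except the largest. That prime divides $q=n/p_1\cdots p_s$ and is at least $2\omega(n)-1=2s+1$, so Theorem \ref{lower} applies. If $n>2\omega(n)\rad(n)$, we may use all the primes dividing $n$.
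\end{proof}

Theorem \ref{upper} also gives a certificate for the tiling property, namely a subset of $(\Z/M\Z)^2$. Its size is quasi-polynomial in $D$ for all tiles, and polynomial in $D$ when $\omega(n)$ is bounded. Exhaustive search decides whether $F$ is a tile in time $\exp(O(n^4(2D^2)^{2\omega(n)}))$, which improves \cite[Corollary 1.6]{GT}.

Our argument applies in the full generality of Theorem \ref{gt}(ii). Below, $\pi(n)$ is the number of primes up to $n$.

\begin{thm}[Tilings of periodic sets]\label{general}
Let $F\subset\Z^2$ have cardinality $n\geq2$ and diameter $D$, and let $E$ be $\ell\Z^2$-periodic. If $F$ has a tiling of $E$, then it has an $\ell M\Z^2$-periodic one with
$$M\ll_n D^{\min(2\pi(n)+2\omega(\ell),\,n^3)}.$$
\end{thm}

Our last result shows that level one is the only level at which the first assertion of Theorem \ref{gt}(i) holds.

\begin{thm}[Failure of weak periodicity at all higher levels]\label{levels}
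For every $k\geq2$ there are a finite set $F\subset\Z^2$ and a level $k$ tiling of $\Z^2$ by $F$ that is not weakly periodic. For $k\leq10$ one can take $|F|=12$.
\end{thm}

We now describe the proof of Theorem \ref{upper}. We start from some periodic tiling, which is all that we use of Theorem \ref{gt}(ii). As in \cite{CM,LZ}, we remove from its period the primes not dividing $n$ and treat the others one at a time. In one dimension the power of each remaining prime is automatically small. In the plane it is not, because rows of tiles may slide, and so the tiling has to be modified.

To do this we adapt the structure theorem and the slicing lemma of \cite{GT} to a single prime $p$. The gain is that a least common multiple of many determinants becomes, at one prime, a maximum. The structure theorem writes $\one_A$ in terms of non-negative functions $\varphi_j$, each periodic in one direction. Modulo $1$ these functions obey linear recurrences, as was observed in \cite{BH,GT}. The equidistribution theory used there would lose too much for our purposes, and we replace it by two facts. First, each $\varphi_j$ takes at most two values on each coset of a suitable lattice. Second, the recurrence has order $O(D^2)$, because the relevant directions are edges of the convex hull of $F$. An elementary lemma then shows that the fractional part of $\varphi_j$ has a short period.

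We have not determined the constant in Corollary \ref{growth}(i), which is only located between $1$ and $4$. Nor have we determined the exact exponent in Corollary \ref{growth}(ii) for all $n$ (for instance, for squarefree $n$), and we do not claim that Theorem \ref{general} is sharp.

\subsection{Organization of the paper}
Sections \ref{counter-sec} and \ref{long-sec} contain the constructions for Theorems \ref{levels} and \ref{lower}; they are independent of each other and of the rest of the paper. In Section \ref{structure-sec} we prove a dilation lemma and a structure theorem at one prime. In Section \ref{weak-sec} we deduce a form of weak periodicity at that prime. In Section \ref{short-sec} we use it to shorten the period, and prove Theorems \ref{upper} and \ref{general}.

\subsection{Notation}
We write $X\ll_nY$ if $|X|\leq C_nY$ with $C_n$ depending only on $n$, and $X\asymp_nY$ if $X\ll_nY\ll_nX$. The $p$-adic valuation is $\nu_p$. We put $rF=\{rf:f\in F\}$, $\delta_h=\one_{\{h\}}$ and $\Delta_hu=(\delta_0-\delta_h)*u$.

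The \emph{content} of a non-zero vector in $\Z^2$ is the greatest common divisor of its coordinates, and a vector of content $1$ is \emph{primitive}. A \emph{row} of $F$ is a non-empty intersection of $F$ with a line. The determinant of $h,h'\in\Z^2$ is denoted by $h\wedge h'$. By Cramer's rule,
\begin{equation}\label{cramer}
(h\wedge h')\Z^2\subset\langle h,h'\rangle .
\end{equation}

A periodic function $u$ on $\Z^2$ is uniquely a finite linear combination of characters $\chi$ of finite order, and $\spec(u)$ is the set of characters that occur. Thus $u$ is $\langle h\rangle$-periodic if and only if $\chi(h)=1$ for all $\chi\in\spec(u)$. For a finite set $C$ we put $\ft{C}(\chi)=\sum_{f\in C}\overline{\chi(f)}$, so that $\one_C*\chi=\ft{C}(\chi)\chi$.

\section{The level two counterexample}\label{counter-sec}

We prove Theorem \ref{levels}. The level four example of \cite[Section 2]{GT} is built from the function $\{\alpha x\}+\{\alpha y\}-\{\alpha(x+y)\}$, which also appears in \cite{KS}. We use a degenerate relative of this function, made of three half-planes.

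Let $m\geq3$ be odd with $4m\geq k+2$; for $k\leq10$ take $m=3$. Put
$$\Lambda=2\Z\times2m\Z,\qquad h_1=(1,0),\quad h_2=(0,m),\quad h_3=(2,-2).$$
Modulo $\Lambda$, these vectors have orders $o_1=o_2=2$ and $o_3=m$, and $\Z^2/\Lambda$ is the direct sum of the three cyclic groups they generate. Hence the $4m$-element set
$$F=\{t_1h_1+t_2h_2+t_3h_3:0\leq t_j<o_j\}$$
satisfies $\one_F*\one_\Lambda=1$. Consider the half-planes
$$U_1=\{y\geq0\},\qquad U_2=\{x\geq0\},\qquad U_3=\{x+y<0\}.$$
Every point lies in exactly one or exactly two of them. Let $S$ be the set of points of $\Lambda$ that lie in two, and let $B_j=\Lambda\setminus U_j$. Then
\begin{equation}\label{two}
\one_S+\one_{B_1}+\one_{B_2}+\one_{B_3}=2\cdot\one_\Lambda .
\end{equation}
The set $B_j$ is $\langle o_jh_j\rangle$-periodic, and $\Delta_{h_j}\one_F$ has $\delta_0-\delta_{o_jh_j}$ as a convolution factor. Therefore $\one_F*\one_{B_j+h_j}=\one_F*\one_{B_j}$.

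The sets $S$, $B_1+h_1$, $B_2+h_2$, $B_3+h_3$ lie in four different cosets of $\Lambda$. Let $A$ be the union of these four sets and of $k-2$ further cosets of $\Lambda$. By \eqref{two} we have $\one_F*\one_A=k$.

Suppose that $A$ is weakly periodic. After passing to multiples, the periods of the pieces form a finite set $G\subset\Lambda\setminus\{0\}$. Since $A\cap\Lambda=S$, every $z\in S$ has some $g\in G$ with $z+\Z g\subset S$. Take $z=(t,t)\in S$, where $t$ is a multiple of $2m$ exceeding the length of every element of $G$. There are three cases.
\begin{itemize}
\item If $g$ is parallel to none of the $h_j$, then for large $i$ each $U_j$ contains exactly one of the points $z\pm ig$. So these points do not both lie in $S$.
\item If $g$ is parallel to $h_3$, then for large $i$ the point $z+ig$ lies outside $U_3$ and in only one of $U_1,U_2$.
\item If $g$ is parallel to $h_1$, then $z+\Z g$ contains a point $(x,t)$ with $-t\leq x<0$, which lies only in $U_1$. The case of $h_2$ is symmetric.
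\end{itemize}
Each case contradicts $z+\Z g\subset S$, and Theorem \ref{levels} follows.

\section{Tiles with long periods}\label{long-sec}

We prove Theorem \ref{lower}. The tile is a column of height $n$ from which $s$ arithmetic progressions have been cut out and moved. Its periodic tilings will be graphs of functions $g\colon\Z\to\Z/n\Z$, and each moved piece imposes one functional equation on $g$. The idea of expressing a system of functional equations by a single tile is due to Greenfeld and Tao \cite{GTcounter}. The displacement of cosets goes back at least to Szab\'o \cite{Sz}, and is also used in \cite{St,LZ}.

Let $K=\lfloor D/4n\rfloor$, so that $K\geq D/8n$. For $1\leq i\leq s$, let $d_i$ be the largest power of $p_i$ not exceeding $nK^2$. The $d_i$ are greater than $1$, and hence distinct. Choose integers $y_i$ with
$$y_i\equiv q\pmod{qp_i},\qquad -d_i/K\leq y_i<-d_i/K+qp_i .$$
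Write $I=\{0,\dots,n-1\}$ and
$$R_i=\{y\in I:y\equiv i\ (\mathrm{mod}\ qp_i)\},\qquad B=I\setminus(R_1\cup\dots\cup R_s).$$
The $R_i$ lie in different classes modulo $q$, so they are disjoint. Define the $n$-element set
$$F_0=(\{0\}\times B)\cup\bigcup_{i=1}^s\{d_i\}\times(R_i+y_i).$$

\begin{lem}\label{diff}
The set $B-B$ contains $I$.
\end{lem}

\begin{proof}
Both $0$ and $n-1$ lie in $B$, since $q-1>s$. It therefore suffices to show that for each $t\in I$, one of $t$ and $n-1-t$ lies in $B$. If not, then $t\in R_i$ and $n-1-t\in R_j$ for some $i,j$, so $q$ divides $i+j+1$. As $i+j+1\leq2s+1\leq q$, this forces $i=j=s$ and $q=2s+1$. But then $qp_s$ divides $2s+1$, which is absurd.
\end{proof}

\begin{prop}[The periodic tilings by $F_0$]\label{graphs}
A periodic set $A$ is a tiling by $F_0$ if and only if
\begin{equation}\label{graph}
A=\{(x,y):y\equiv g(x)\ (\mathrm{mod}\ n)\}
\end{equation}
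for a function $g\colon\Z\to\Z/n\Z$ satisfying
\begin{equation}\label{functional}
g(x+d_i)\equiv g(x)+q\pmod{qp_i}\qquad(x\in\Z,\ 1\leq i\leq s).
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be a periodic tiling. No non-zero vector lies in both $A-A$ and $F_0-F_0$. So by Lemma \ref{diff}, two points of $A$ in the same column are at distance at least $n$, and each column has density at most $1/n$. Since $A$ is periodic and has density $1/n$, each column has density exactly $1/n$ and all its gaps equal $n$. Thus $A$ has the form \eqref{graph}.

Now let $A$ be any set of the form \eqref{graph}. Since $\one_B=1-\sum_j\one_{R_j}$ on $\Z/n\Z$, the tiling equation on the column $\{x\}\times\Z$ is the identity
\begin{equation}\label{column}
\sum_{j=1}^s\one_{R_j+g(x)}=\sum_{j=1}^s\one_{R_j+y_j+g(x-d_j)}\qquad\text{on }\Z/n\Z .
\end{equation}
Each $R_j$ is a coset of $qp_j\Z/n\Z$. If \eqref{functional} holds, then \eqref{column} holds term by term. Conversely, sum \eqref{column} against the character $y\mapsto\exp(2\pi\sqrt{-1}\,y/qp_i)$. This character is non-trivial on $qp_j\Z/n\Z$ for $j\neq i$, so only the terms with $j=i$ survive. They give $g(x)\equiv y_i+g(x-d_i)\pmod{qp_i}$, which is \eqref{functional}.
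\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By the Chinese remainder theorem there is a periodic function $g$ with $g(x)\equiv q\lfloor x/d_i\rfloor\pmod{qp_i}$ for all $i$. It satisfies \eqref{functional}, so $F_0$ is a tile.

Let $A$ be any $M\Z^2$-periodic tiling by $F_0$. The corresponding function $g$ has period $M$. Put $t=M/\gcd(M,d_i)$. Then $M$ divides $td_i$, so iterating \eqref{functional} gives $tq\equiv0\pmod{qp_i}$. Hence $p_i\mid t$, that is, $p_id_i\mid M$. It follows that
$$P(F_0)\geq\prod_{i=1}^sp_id_i>(nK^2)^s\geq(D^2/64n)^s .$$

Finally, let $F$ be the image of $F_0$ under the automorphism $(x,y)\mapsto(x+Ky,y)$ of $\Z^2$, so that $P(F)=P(F_0)$. For $y\in R_i$ we have $0\leq y\leq n-qp_i+s$, and so
$$0\leq d_i+K(y+y_i)\leq K(n+s),\qquad -nK\leq y+y_i\leq n+s .$$
Thus $F\subset[0,2nK]\times[-nK,2nK]$, and $\diam(F)\leq\sqrt{13}\,nK\leq D$.
\end{proof}

\section{Dilations and the structure theorem at one prime}\label{structure-sec}

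From now on $F$ has cardinality $n\geq2$ and diameter $D$, we normalize $0\in F$, and $E$ is an $\ell\Z^2$-periodic set.

\subsection{Removing a prime}
The following lemma combines the dilation arguments of \cite{Ti} and \cite[Lemma 3.1]{GT} with the reduction in \cite[Lemma 2.3]{CM}.

\begin{lem}[Removing a prime]\label{remove}
Let $N'$ be a multiple of $\ell$, let $p\nmid N'$ be a prime, and let $A$ be an $N'p^a\Z^2$-periodic tiling of $E$ by $F$. Assume either that $p>n$, or that $E=\Z^2$ and $p\nmid n$. Then $F$ has an $N'\Z^2$-periodic tiling of $E$.
\end{lem}

\begin{proof}
Let $r\geq p^a$ be a power of $p$ with $r\equiv1\pmod\ell$. By the Frobenius identity, $\one_{rF}$ is congruent modulo $p$ to the $r$-fold convolution power of $\one_F$. We claim that $\one_{rF}*\one_A=\one_E$.

If $E=\Z^2$ and $p\nmid n$, then $\one_{rF}*\one_A\equiv n^{r-1}\not\equiv0\pmod p$. This function is therefore at least $1$ everywhere. It is periodic with mean $1$, so it equals $1$.

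If $p>n$, let $\lambda\in\ell\Z^2$. From $\one_F*\Delta_\lambda\one_A=0$ we get $\one_{rF}*\Delta_\lambda\one_A\equiv0\pmod p$. The left side has magnitude at most $n$, so it vanishes, and $\one_{rF}*\one_A$ is $\ell\Z^2$-periodic. As $r\equiv1\pmod\ell$, it has the same mean as $\one_F*\one_A$ on each coset of $\ell\Z^2$. The claim follows.

The set $A'=\{x\in\Z^2:rx\in A\}$ is $N'\Z^2$-periodic, and
\[\one_F*\one_{A'}(x)=\one_{rF}*\one_A(rx)=\one_E(rx)=\one_E(x).\qedhere\]
\end{proof}

\subsection{The remaining primes}
Let $\mathcal D$ be the set consisting of the contents of the vectors in $F\setminus\{0\}$ and of the non-zero numbers $|f\wedge(f'-f'')|$ with $f,f',f''\in F$. Every element of $\mathcal D$ is at most $D^2$. For a prime $p$, put
$$\kappa=\kappa(p)=\max_{d\in\mathcal D}\nu_p(d),\qquad\text{so that}\qquad p^\kappa\leq D^2 .$$
Let $p^b$ be the least power of $p$ that is at least $2D^2$, and define
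\begin{equation}\label{e-def}
e=e(p)=\begin{cases}\kappa&\text{if }p>n,\\ b&\text{if }2<p\leq n,\\ b+2&\text{if }p=2.\end{cases}
\end{equation}
In all cases $e\geq\kappa$. Our goal is the following statement.

\begin{thm}[Shortening the period at one prime]\label{local}
Let $p$ be a prime and let $q$ be a positive multiple of both $p$ and $\ell$. If $F$ has a $qp^a\Z^2$-periodic tiling of $E$ for some $a\geq0$, then it has a $qp^{e}\Z^2$-periodic one.
\end{thm}

Until this theorem is proved in Section \ref{short-sec}, we fix such $p,q,a$ and such a tiling $A$. We may assume that $a\geq e$. Put
$$Q=qp^\kappa,\qquad L=qp^e,\qquad N=qp^a,$$
so that $Q\mid L\mid N$. All functions on $\Z^2$ below are $N\Z^2$-periodic or finitely supported, and all characters satisfy $\chi^N=1$. In particular $\chi^q$ has order a power of $p$, and so for $h\in\Z^2$ and any integer $c\neq0$,
\begin{equation}\label{ppart}
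\chi(qch)=1\quad\Longrightarrow\quad\chi(qp^{\nu_p(c)}h)=1 .
\end{equation}
Call a character \emph{deep} if $\chi^Q\neq1$. By \eqref{cramer}, \eqref{ppart} and the definition of $\kappa$, we have the basic fact:
\begin{equation}\label{separate}
\text{if $\chi$ is deep, $f\in F$, $h\in F-F$ and $\chi(qf)=\chi(qh)=1$, then $f\wedge h=0$.}
\end{equation}

For $h\in\Z^2$, define the averaging operator
$$\pi_hu=\frac1N\sum_{t=0}^{N-1}\delta_{tqh}*u .$$
It keeps the characters with $\chi(qh)=1$ and annihilates the others. The next lemma is a periodic version of \cite[Theorem 1.7]{GT}.

\begin{lem}[Averaged dilation]\label{dilation}\
\begin{enumerate}
\item[(i)] One has $\one_A=\one_E-\sum_{f\in F\setminus\{0\}}\delta_f*\pi_f\one_A$.
\item[(ii)] Let $\chi\in\spec(\one_A)$ with $\chi^q\neq1$. Partition $F$ into classes according to the value of $\chi(qf)$. Then every class $C$ has $\ft{C}(\chi)=0$, and in particular $|C|\geq2$.
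\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in\spec(\one_A)$ and $t\geq0$. If $\chi^q\neq1$, then $\chi\notin\spec(\one_E)$, so $\ft{F}(\chi)=0$. Every prime factor of $N$ divides $q$, so $1+tq$ is coprime to $N$. Galois conjugation then gives
\begin{equation}\label{galois}
\ft{(1+tq)F}(\chi)=\sum_{f\in F}\overline{\chi(f)}\;\overline{\chi(qf)}^{\,t}=0 .
\end{equation}
Multiplying by $\chi(qf_0)^t$ with $f_0\in C$ and averaging over $0\leq t<N$ proves (ii).

If instead $\chi^q=1$, then $\ft{(1+tq)F}(\chi)=\ft{F}(\chi)$ trivially. Together with \eqref{galois}, this shows that $\one_{(1+tq)F}*\one_A=\one_F*\one_A=\one_E$. Averaging over $t$ proves (i).
\end{proof}

Choose pairwise non-parallel primitive vectors $v_1,\dots,v_m$ representing the directions of the elements of $F\setminus\{0\}$. Let $F_j$ be the set of elements of $F\setminus\{0\}$ parallel to $v_j$, and choose $f_j\in F_j$ whose content has the largest $p$-adic valuation. Put
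$$\varphi_j=\sum_{f\in F_j}\delta_f*\pi_f\one_A .$$
This function is rational-valued and non-negative, and $\spec(\varphi_j)\subset\spec(\one_A)$. By \eqref{ppart}, $\chi(qf)=1$ implies $\chi(qf_j)=1$ for $f\in F_j$, so $\varphi_j$ is $\langle qf_j\rangle$-periodic. Lemma \ref{dilation}(i) now reads
\begin{equation}\label{decomp}
\one_A+\sum_{j=1}^m\varphi_j=\one_E .
\end{equation}

Say that $\chi$ has \emph{type $j$} if it is deep, lies in $\spec(\one_A)$, and satisfies $\chi(qf_j)=1$. Thus every deep character in $\spec(\varphi_j)$ has type $j$. Let $J$ be the set of $j$ for which a character of type $j$ exists. For $j\in J$, let $h_j=p^{b_j}v_j$, where $p^{b_j}$ is the largest order of $\chi(qv_j)$ over the characters $\chi$ of type $j$. Then $\chi(qh_j)=1$ for all these characters, and $f_j$ is an integer multiple of $h_j$.

\begin{prop}[Deep characters and the shape of $F$]\label{shape}\
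\begin{enumerate}
\item[(i)] If $\chi$ has type $j$, then $\ft{R}(\chi)=0$ for every row $R$ of $F$ parallel to $v_j$.
\item[(ii)] One has $2|J|\leq n$, and $\sum_{i\in J}|h_i\wedge h_j|\leq D^2$ for every $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ have type $j$. By \eqref{separate}, each class in Lemma \ref{dilation}(ii) lies on a line parallel to $v_j$. Every row in this direction is therefore a union of classes, which gives (i).

Each class has at least two points. Taking $\chi$ with $\chi(qv_j)$ of order $p^{b_j}$, we see that every row parallel to $v_j$ contains two points that differ by a non-zero integer multiple of $h_j$.

Claim (ii) is trivial if $|J|\leq1$. Otherwise the convex hull of $F$ is a polygon. By the previous paragraph, for each $i\in J$ it has two edges parallel to $h_i$, each of length at least $\|h_i\|$. It thus has at least $2|J|$ vertices, so $2|J|\leq n$. The sum of $|\epsilon\wedge h_j|$ over all the edge vectors $\epsilon$ is twice the oscillation of the linear form $x\mapsto x\wedge h_j$ on $F$. Hence
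\[2\sum_{i\in J}|h_i\wedge h_j|\leq2D\|h_j\|\leq2D^2.\qedhere\]
\end{proof}

\section{Weak periodicity at one prime}\label{weak-sec}

The hypothesis that the tiling has level one enters through the following observation. It plays the role of the inequality in \cite[Proposition 4.1(iii)]{GT}.

\begin{prop}[Two values]\label{twovalues}
For $1\leq j\leq m$, the function
\begin{equation}\label{cj}
c_j=\one_E-\sum_{i\neq j}\pi_{f_j}\varphi_i
\end{equation}
is $Q\Z^2$-periodic, $\langle qf_j\rangle$-periodic and at most $1$. Moreover $\varphi_j(x)\in\{0,c_j(x)\}$ for every $x$.
\end{prop}

\begin{proof}
For $i\neq j$, a character in $\spec(\pi_{f_j}\varphi_i)$ is trivial on both $qf_i$ and $qf_j$, so by \eqref{separate} it is not deep. This gives the $Q\Z^2$-periodicity, and the next two properties are clear.

Applying $\pi_{f_j}$ to \eqref{decomp} gives $\pi_{f_j}\one_A+\varphi_j=c_j$. Suppose that $\varphi_j(x)>0$. Then $\varphi_j>0$ on all of $x+\langle qf_j\rangle$. All terms in \eqref{decomp} are non-negative and $\one_E\leq1$, so this progression misses $A$. Hence $\pi_{f_j}\one_A(x)=0$ and $\varphi_j(x)=c_j(x)$.
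\end{proof}

To use this we need a lemma on linear recurrences. Let $\Z[X]$ act on sequences by $(Xu)(t)=u(t-1)$. In the lemma, $\kappa$ and $b$ may be any non-negative integers.

\begin{lem}[Two-valued recurrences have short periods]\label{recurrence}
Let $r\geq1$ and $0\leq\kappa_1,\dots,\kappa_r\leq\kappa$, and put $\Pi=\prod_{i=1}^r(1-X^{p^{\kappa_i}})$. Let $u\colon\Z\to\Q/\Z$ be periodic with period a power of $p$. Suppose that $\Pi u=0$, and that $u$ takes at most two values on each residue class modulo $p^\kappa$.
\begin{enumerate}
\item[(i)] If $p>2r$, then $u$ has period $p^\kappa$.
\item[(ii)] Let $p^b\geq\max(p^\kappa,\deg\Pi)$. Then $u$ has period $p^b$ if $p$ is odd, and period $2^{b+2}$ if $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Q/\Z$ is the direct sum of its $p$-primary part and its part of order prime to $p$. Both components of $u$ inherit the hypotheses, so we may treat them separately. Put $S=X^{p^\kappa}$. Since $\Pi$ divides $(1-S)^r$, we have $(1-S)^ru=0$.

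Suppose first that the values of $u$ have order prime to $p$, and let $p^c$ be a period of $u$. If $v\in\Z[X]u$ and $(1-S)^2v=0$, then $0=(1-S^{p^c})v=p^c(1-S)v$, so $(1-S)v=0$. Iterating, we get $(1-S)u=0$, which implies both claims. From now on the values of $u$ have order a power of $p$.

For (i), write the restriction of $u$ to a residue class modulo $p^\kappa$ as $\alpha+\gamma\beta(t)$, where $\alpha,\gamma\in\Q/\Z$ and $\beta\colon\Z\to\{0,1\}$. If $\gamma\neq0$, then the $r$-th difference of $\beta$ vanishes modulo $p$. As $r<p$, the sequence $\beta$ agrees modulo $p$ with a polynomial of degree less than $r$ over $\Z/p\Z$. A non-constant such polynomial takes values in $\{0,1\}$ at no more than $2(r-1)<p$ residues. So $\beta$ is constant, which proves (i).

For (ii), note that $\Pi\equiv(1-X)^{\deg\Pi}$ and $1-X^{p^b}\equiv(1-X)^{p^b}$ modulo $p$. Hence $X^{p^b}-1$ lies in the ideal $(p,\Pi)$ of $\Z[X]$. Put
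$$(T,\rho)=(X^{p^b},p)\quad\text{if $p$ is odd},\qquad(T,\rho)=(X^{2^{b+1}},4)\quad\text{if $p=2$}.$$
In both cases $T\equiv1$ modulo $(\rho,\Pi)$; for $p=2$ this follows by squaring.

Let $v=(1-T)u$. If $v=0$ we are done. Otherwise choose $t_0$ so that the order $p^c>1$ of $v(t_0)$ is as large as possible. The sequence $(T^iu)(t_0)$, $i\geq0$, is periodic and takes at most two values. It passes from one value to the other between $i=0$ and $i=1$, so it must later pass back. That is, $(T^iv)(t_0)=-v(t_0)$ for some $i$, and thus
$$2v(t_0)=\bigl((1-T^i)v\bigr)(t_0).$$
Since $1-T^i\in(\rho,\Pi)$ and $\Pi v=0$, the right side is $\rho$ times an integer combination of values of $v$. Its order is therefore at most $\max(1,p^c/\rho)$. For odd $p$ this is a contradiction, because the left side has order $p^c$. For $p=2$ it forces $c=1$, so that $2v=0$. As $1+T\in(2,\Pi)$, we conclude that $(1-T^2)u=(1+T)v=0$.
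\end{proof}

\begin{prop}[The fractional parts have short periods]\label{fractional}
For each $j$, the function $\varphi_j\bmod1$ is $L\Z^2$-periodic.
\end{prop}

\begin{proof}
If $j\notin J$, then $\spec(\varphi_j)$ has no deep character, so $\varphi_j$ is $Q\Z^2$-periodic. Now fix $j\in J$ and $x,w\in\Z^2$. Put $\kappa_j=\kappa$, and $\kappa_i=\nu_p(h_i\wedge h_j)$ for $i\in J\setminus\{j\}$. Since $h_i\wedge h_j$ divides $f_i\wedge f_j$, we have $\kappa_i\leq\kappa$. By Proposition \ref{shape}(ii),
\begin{equation}\label{degree}
\sum_{i\in J}p^{\kappa_i}\leq2D^2 .
\end{equation}

Let $\psi_i=\Delta_{Qw}\varphi_i$. All characters in $\spec(\psi_i)$ have type $i$. Hence $\psi_i=0$ for $i\notin J$, and $\psi_i$ is $\langle qh_i\rangle$-periodic for $i\in J$. By \eqref{decomp},
\begin{equation}\label{psisum}
\sum_{i\in J}\psi_i=-\Delta_{Qw}\one_A\equiv0\pmod1 .
\end{equation}

Let $i\in J\setminus\{j\}$. Modulo $p^a$, the number $p^{\kappa_i}$ is a multiple of $h_i\wedge h_j$. By \eqref{cramer} we can therefore write
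$$qp^{\kappa_i}w=g_i+g_i',\qquad g_i\in\langle qh_i\rangle,\quad g_i'\in\langle qh_j\rangle+N\Z^2 .$$
The operator $\Delta_{g_i}$ annihilates $\psi_i$, and it acts on $\psi_j$ and its translates in the same way as $\Delta_{qp^{\kappa_i}w}$. Applying all these operators to \eqref{psisum}, and recalling that $Q=qp^{\kappa_j}$, we obtain
$$\Bigl(\prod_{i\in J}\Delta_{qp^{\kappa_i}w}\Bigr)\varphi_j\equiv0\pmod1 .$$

Thus the sequence $u(t)=\varphi_j(x+tqw)\bmod1$ is annihilated by $\prod_{i\in J}(1-X^{p^{\kappa_i}})$. It has period $p^a$, and by Proposition \ref{twovalues} it takes at most two values on each class modulo $p^\kappa$. If $p>n$, then $p>2|J|$ by Proposition \ref{shape}(ii), and we apply Lemma \ref{recurrence}(i). If $p\leq n$, we apply Lemma \ref{recurrence}(ii), using \eqref{degree}. In either case $u$ has period $p^e$, by \eqref{e-def}. Since $x$ and $w$ were arbitrary, the claim follows.
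\end{proof}

\begin{thm}[Weak periodicity at one prime]\label{weak}
There is a partition $A=A_0\uplus A_1\uplus\dots\uplus A_m$ into $N\Z^2$-periodic sets such that $A_0$ is $L\Z^2$-periodic and $A_j$ is $\langle qf_j\rangle$-periodic for $1\leq j\leq m$.
\end{thm}

\begin{proof}
Let $Y_j$ be the union of those cosets of $Q\Z^2$ on which $c_j=1$ and $\varphi_j$ is not identically zero. This set is $\langle qf_j\rangle$-periodic, because $c_j$ and $\varphi_j$ are.

Let $x\in Y_j$. By \eqref{cj} we have $\one_E(x)=1$ and $\pi_{f_j}\varphi_i(x)=0$ for all $i\neq j$. As $\varphi_i\geq0$, it follows that $\varphi_i(x)=0$ for all $i\neq j$. This shows that the $Y_j$ are pairwise disjoint, and by \eqref{decomp} that $\one_A=1-\varphi_j$ on $Y_j$. Hence $A_j=A\cap Y_j$ is $\langle qf_j\rangle$-periodic.

On a coset of $Q\Z^2$ outside all the $Y_j$, Proposition \ref{twovalues} shows that every $\varphi_j$ takes values in $[0,1)$. There $\varphi_j$ is determined by its value modulo $1$, so it is $L\Z^2$-periodic by Proposition \ref{fractional}. By \eqref{decomp}, the set $A_0=A\setminus\bigcup_jY_j$ is $L\Z^2$-periodic.
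\end{proof}

\section{Converting long periods to short periods}\label{short-sec}

It remains to replace each $A_j$ by a set of short period. We follow the slicing method of \cite[Section 5]{GT}, in the simplified form suggested in \cite[Section 2]{GTvar}.

\begin{lem}[Slicing]\label{slice}
Let $1\leq j\leq m$. The set $A_j$ is $\langle Lv_j\rangle$-periodic, and $\one_R*\one_{A_j}$ is $L\Z^2$-periodic for every row $R$ of $F$ parallel to $v_j$.
\end{lem}

\begin{proof}
Every $\chi\in\spec(\one_{A_j})$ has $\chi(qf_j)=1$. The content of $f_j$ lies in $\mathcal D$, so \eqref{ppart} gives $\chi(Qv_j)=1$. This proves the first claim.

Now let $\chi\in\spec(\one_{A_j})$ with $\chi^L\neq1$. Then $\chi$ is deep, and $\chi\notin\spec(\one_{A_0})$. For $1\leq i\leq m$ with $i\neq j$, we have $\chi(qf_i)\neq1$ by \eqref{separate}, so $\chi\notin\spec(\one_{A_i})$. Hence $\chi\in\spec(\one_A)$, and $\chi$ has type $j$. By Proposition \ref{shape}(i), $\ft{R}(\chi)=0$. So no such $\chi$ lies in $\spec(\one_R*\one_{A_j})$.
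\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $1\leq j\leq m$, and use coordinates $(x,y)$ with respect to a basis of $\Z^2$ whose first vector is $v_j$. Let $\sigma(y)\in\{0,\dots,L-1\}$ be the residue of $y$ modulo $L$, and put
$$A_j'=\{(x,y):(x,\sigma(y))\in A_j\}.$$
By Lemma \ref{slice}, this set is $L\Z^2$-periodic. If $R$ is a row of $F$ contained in $\Z\times\{y_0\}$, the same lemma gives
$$\one_R*\one_{A_j'}(x,y)=\one_R*\one_{A_j}\bigl(x,y_0+\sigma(y-y_0)\bigr)=\one_R*\one_{A_j}(x,y).$$
Summing over the rows, we get $\one_F*\one_{A_j'}=\one_F*\one_{A_j}$.

The function $u=\one_{A_0}+\sum_{j=1}^m\one_{A_j'}$ is therefore $L\Z^2$-periodic and satisfies $\one_F*u=\one_E$. It is integer-valued, and $0\leq u\leq\one_F*u\leq1$ because $0\in F$. So $u$ is the indicator function of the required tiling.
\end{proof}

We can now prove the two upper bounds. For $p\leq n$, the definition \eqref{e-def} gives
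\begin{equation}\label{cost}
p^{e(p)+1}\leq2p^2D^2\quad(p\text{ odd}),\qquad p^{e(p)+1}\leq4\cdot2p^2D^2\quad(p=2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{upper}]
Here $E=\Z^2$ and $\ell=1$. By Theorem \ref{gt}(ii), $F$ has an $N\Z^2$-periodic tiling for some $N$, and we may take $N$ to be a multiple of $n$. By Lemma \ref{remove} we may assume that every prime factor of $N$ divides $n$.

For each prime $p\mid n$ in turn, write the current period as $qp^a$ with $\nu_p(q)=1$, and apply Theorem \ref{local}. This changes only the power of $p$ in the period. We end with a tiling of period $M=\prod_{p\mid n}p^{e(p)+1}$, and by \eqref{cost},
\[M\leq4\rad(n)^2(2D^2)^{\omega(n)}\leq4n^2(2D^2)^{\omega(n)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{gt}(ii) there is a periodic tiling of $E$, and we may take its period to be a multiple of $\ell\cdot n!$. Use Lemma \ref{remove} to remove the primes $p>n$ that do not divide $\ell$. For each remaining prime $p$ in turn, apply Theorem \ref{local} with $\nu_p(q)=\max(1,\nu_p(\ell))$. This gives an $\ell M\Z^2$-periodic tiling with
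$$M\leq\prod_{p\leq n}p^{e(p)+1}\prod_{p\mid\ell,\ p>n}p^{\kappa(p)} .$$
By \eqref{cost}, the first product is $O_n(D^{2\pi(n)})$. The second is at most $D^{2\omega(\ell)}$.

The second product also divides the product of the elements of $\mathcal D$. This set consists of at most $(n-1)\binom n2$ determinants, each at most $D^2$, and at most $n-1$ contents, each at most $D$. Since
$$2\pi(n)+n(n-1)^2+(n-1)\leq n^3$$
for $n\geq2$, the theorem follows.
\end{proof}

\end{document}
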